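# Switching field statistics of polycrystalline magnetic cells beyond the single-domain limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine the distribution of the switching field of a weakly disordered polycrystalline cell with finite exchange stiffness in an oblique field. Uniform magnetization is not assumed, and shape anisotropy is treated as a local uniaxial term. The switching field of each sample is given by a convex functional of the grain torques, with an error that is uniform in the cell size. The known $1/\sqrt\nu$ law follows for cells smaller than an explicit length $\ell$, and it fails beyond this length. Larger cells obey an extreme-value law whose width decays only logarithmically with size. The results cover uniaxial and cubic grains.

## I. Introduction

The cells of a magnetic memory must all switch within a narrow window of fields. Even with perfect lithography, the random orientation of the grains spreads their switching fields. Braun [1] analyzed this effect by adding random anisotropies to the Stoner–Wohlfarth model [2]. For $N$ grains with volume fractions $v_l$, crystalline anisotropy $K_{\rm cr}$ and shape anisotropy $K_1$, he found that the spread decays like $1/\sqrt\nu$, where

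$$\nu=\frac{1}{\kappa^2\sum_l v_l^2}\sim\frac{N}{\kappa^2},\qquad \kappa=\frac{|K_{\rm cr}|}{K_1}. \tag{1}$$

That theory assumes uniform magnetization. The assumption is most doubtful at the switching field itself, where the restoring torque vanishes and long-wavelength distortions become soft.

Nonuniform states of polycrystalline films are the subject of ripple theory [3], which has recently been made rigorous [4]. It describes the equilibrium pattern rather than the distribution of the field at which the pattern disappears. The random anisotropy model [5] and its thin-film extensions [6] estimate typical coercivities, and Ref. [7] gives the first-order response of a switching field to local changes of the material. In the theory of glasses, a spinodal with quenched disorder is described by a cubic random-field theory with upper critical dimension eight [8]. This is the origin of the exponent $8-d$ below. Rare regions are known to control such spinodals and to cause logarithmic size effects in the random-field Ising model [9]. I know of no earlier derivation of the switching field distribution of an exchange-coupled cell across the different size regimes.

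Here I derive this distribution as $\kappa\to0$, for strips ($d=1$) and rectangles ($d=2$). It is governed by the ratio $\lambda=L/\ell$ of the cell size to a length $\ell\propto\kappa^{-2/(8-d)}$. For $\lambda\ll1$ it is Gaussian and the $1/\sqrt\nu$ law holds. For $\lambda\sim1$ it is this Gaussian convolved with an independent loss due to ripple. For $\lambda\gg1$, up to $\lambda=\exp(\kappa^{-c})$, it is of Gumbel type. In a large rectangle,

$$\text{loss of switching field}\propto\kappa^{4/3}(\ln\lambda)^{2/3},\qquad \text{width}\propto\kappa^{4/3}(\ln\lambda)^{-1/3}, \tag{2}$$

whereas Eq. (1) would give a width proportional to $\kappa^{4/3}/\lambda$. Section II treats a single sample, Sec. III the fluctuations, and Sec. IV large cells. Section V concludes.

## II. The disordered Stoner–Wohlfarth model with exchange

The cell $\Omega$ is an interval or a rectangle with longest side $L$. Lengths are measured in units of $\sqrt{A/K_1}$, where $A$ is the exchange stiffness. The magnetization lies in the plane, at an angle $\theta(x)$ to the easy axis. The field $h=M_sH/2K_1$ points in the direction $\pi-\psi$, with $0<\psi<\pi/2$ fixed. If $\gamma(x)$ is the local crystal orientation, the energy is proportional to

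$$\int_\Omega\Big[\tfrac12|\nabla\theta|^2+\tfrac12\sin^2\theta+\frac{\kappa}{2q^2}\sin^2 q(\theta-\gamma(x))+h\cos(\theta+\psi)\Big]dx. \tag{3}$$

Here $q=1$ for uniaxial grains and $q=2$ for cubic grains with a (001) texture. For constant $\theta$ these are the two models of Ref. [1]. Equilibria satisfy Neumann conditions and

$$-\Delta\theta=F(\theta,h)+\zeta(x,\theta),\qquad F=h\sin(\theta+\psi)-\tfrac12\sin2\theta,\qquad \zeta=-\frac{\kappa}{2q}\sin 2q(\theta-\gamma(x)). \tag{4}$$

Functions on a box are always extended by even reflection, and "smooth" refers to the extension. Constants $c,C>0$ never depend on $\kappa$ or on the cell size. I use repeatedly that a solution exists between an ordered subsolution and supersolution [10].

Call a state *unswitched* if its values lie in $I=[-\psi,\pi/2]$. Define

$$h_{\rm sw}=\sup\{h\ge0:\ \text{Eq. (4) has an unswitched solution}\}.$$

For small $\kappa$ the constant $-\psi$ is a subsolution at every $h$. Since $\partial_hF\ge0$ on $I$, an unswitched solution at one field is a supersolution at all lower fields. Unswitched solutions therefore exist for all $h<h_{\rm sw}$.

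This definition has the expected meaning under overdamped dynamics. By the comparison principle, the remanent state stays unswitched while the field stays below $h_{\rm sw}$. At a fixed $h>h_{\rm sw}$ every trajectory leaves $I$, because otherwise it would accumulate at an unswitched equilibrium.

Without disorder, switching occurs on the astroid, at $(\theta_0,h_0)$ with $h_0\cos\psi=\cos^3\theta_0$ and $h_0\sin\psi=\sin^3\theta_0$. For $0<\theta<\pi/2$,

$$F(\theta,h_0)=\sin\theta\cos\theta\Big(\frac{\cos^3\theta_0}{\cos\theta}+\frac{\sin^3\theta_0}{\sin\theta}-1\Big).$$

The bracket is strictly convex with minimum zero at $\theta_0$, and $F(\theta,h_0)>0$ on the rest of $I$. With $u=\theta-\theta_0$ and $\zeta_0(x)=\zeta(x,\theta_0)$, we therefore have on $I$

$$cu^2\le F(\theta,h_0)\le Cu^2, \tag{5}$$

$$F+\zeta=bu^2+a(h-h_0)+\zeta_0+O\big(|u|^3+(\kappa+|h-h_0|)|u|\big), \tag{6}$$

where $a=\sin2\theta_0/2h_0$ and $b=\frac34\sin2\theta_0$.

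### A. The threshold functional

A *density* on a box $D$ is a smooth $\rho\ge0$ with $\int_D\rho=1$. Put

$$J(\rho)=\int\frac{(\Delta\rho)^2}{4\rho},\qquad \Lambda_D(f)=\sup_\rho\big[\langle f,\rho\rangle-J(\rho)\big], \tag{7}$$

with $0/0=0$. Both functionals are convex. Let $P_t=e^{t\Delta}$. The Cauchy–Schwarz inequality gives $J(P_t\rho)\le J(\rho)$, and hence $\Lambda_D(P_tf)\le\Lambda_D(f)$.

Two properties of quadratic equations are needed. The second is a version of the duality criterion of Baras and Pierre [11].

**Lemma 1.** *If $cu^2-\epsilon\le-\Delta u\le Cu^2+\epsilon$ on a box with Neumann conditions, then $\|u\|_\infty\le C'\sqrt\epsilon$, where $C'$ depends only on $c$ and $C$.*

*Proof.* Let $M=\|u\|_\infty=|u(x_0)|$, and suppose $M^2\ge\epsilon$. The function $U(y)=u(x_0+y/\sqrt M)/M$ and its Laplacian are bounded on $\mathbb R^d$, so its gradient is bounded too. Hence $|U|\ge1/2$ on a ball of fixed radius around the origin.

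Test $-\Delta U\ge cU^2-\epsilon/M^2$ with $\varphi=\chi(y/K)^4$, where $\chi$ is a fixed cutoff equal to one near the origin and $K\geq1$. Young's inequality gives

$$c_1\le\frac c2\int\varphi U^2\le\frac1{2c}\int\frac{(\Delta\varphi)^2}{\varphi}+\frac{\epsilon}{M^2}\int\varphi\le C_1K^{d-4}+C_1K^d\frac{\epsilon}{M^2}.$$

A large fixed $K$ yields the claim. ∎

**Lemma 2.** *Let $f$ be bounded. If $s>\Lambda_D(f)$, the Neumann problem*

$$-\Delta v=v^2+f-s \tag{8}$$

*has a solution. If it has a bounded supersolution, then $s\ge\Lambda_D(f)$.*

*Proof.* Testing a supersolution with a density gives

$$\langle f,\rho\rangle-s\le\int(-v\Delta\rho-v^2\rho)\le J(\rho),$$

which is the second claim.

For the first, let $f$ be smooth. The continuous functions $g$ with $g<-\Delta u-u^2$ for some smooth $u$ form an open convex set. It is stable under subtraction of nonnegative functions. If $f-s$ lies outside this set, the Hahn–Banach theorem provides a probability measure $\omega$ with

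$$\int(-\Delta u-u^2)\,d\omega\le\int f\,d\omega-s\quad\text{for all smooth }u.$$

Take $\rho=P_t\omega>0$, $w=-\Delta\rho/2\rho$ and $u=P_tw$. Since $u^2\le P_t(w^2)$,

$$J(\rho)=\int(-\Delta w-w^2)\rho\le\int(-\Delta u-u^2)\,d\omega\le\int f\,d\omega-s .$$

Letting $t\to0$ shows $s\le\Lambda_D(f)$. Thus for $s>\Lambda_D(f)$ there is a supersolution. A large negative constant is a subsolution, so a solution exists.

For bounded $f$, solve Eq. (8) with $P_tf$ in place of $f$. Lemma 1 and elliptic estimates allow the limit $t\to0$ along a subsequence. ∎

The functional extends to rough $f$. Write $G=(1-\Delta)^{-1}$ and $\|f\|_*=\|Gf\|_\infty$. Since $\int|\Delta\rho|\le2\sqrt{J(\rho)}$,

$$|\langle f,\rho\rangle|\le\big(1+2\sqrt{J(\rho)}\big)\sup_{{\rm supp}\,\rho}|Gf|. \tag{9}$$

Only densities with $\sqrt J\le1+2\|f\|_*$ can compete with the uniform one in Eq. (7). Therefore

$$|\Lambda_D(f)-\Lambda_D(g)|\le\|f-g\|_*\big(3+4\max(\|f\|_*,\|g\|_*)\big). \tag{10}$$

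### B. The switching field of a single sample

Let $\Lambda=\Lambda_\Omega(b\zeta_0)$, so that $|\Lambda|\le b\kappa$. Consider the fields $h_\pm=h_0-\Lambda/ab\pm K\kappa^{3/2}$. For $\kappa\le K^{-2}$ we have $|h_\pm-h_0|\le C\kappa$, with $C$ independent of $K$.

Solve Eq. (8) with $f=b\zeta_0$ and $s=\Lambda+\kappa^{3/2}$. Lemma 1 gives $|v|\le C\sqrt\kappa$. Hence $\theta=\theta_0+v/b$ is unswitched, and the remainder in Eq. (6) is $O(\kappa^{3/2})$. For large $K$ this $\theta$ is a supersolution of Eq. (4) at $h_-$, so $h_{\rm sw}\ge h_-$.

Conversely, suppose there is an unswitched solution at $h_+$. Equation (5) and Lemma 1 give $|u|\le C\sqrt\kappa$. By Eq. (6), $v=bu$ satisfies

$$-\Delta v\ge v^2+b\zeta_0-\Lambda+(abK-C)\kappa^{3/2}.$$

For large $K$ this contradicts Lemma 2, so $h_{\rm sw}\le h_+$. We have proved the following.

**Theorem 1.** *For small $\kappa$, every box $\Omega$ and every measurable $\gamma(x)$,*

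$$\Big|h_{\rm sw}-h_0+\frac{\Lambda_\Omega(b\zeta_0)}{ab}\Big|\le C\kappa^{3/2}, \tag{11}$$

*where $C$ depends only on $\psi$.*

The uniform density in Eq. (7) gives the single-domain result to first order in $\kappa$. Up to the error in Eq. (11), that result is thus an upper bound on the switching field of every sample.

## III. Switching field fluctuations

From now on the aspect ratio of $\Omega$ is bounded. The grains have bounded diameters and volumes $V_l$ whose mean is bounded below. Their orientations $\gamma_l$ are independent and uniform.

The grain shapes are arbitrary, subject to one homogeneity condition. Choose a point $x_l$ in each grain. I assume that there are constants $\bar V>0$ and $0<\beta\le1$ such that

$$\sum_{x_l\in Q}V_l^2=\bar V|Q|\big(1+O(R^{-\beta})\big) \tag{12}$$

for all boxes $Q\subset\Omega$ with sides between $R$ and $2R$, where $R\ge\kappa^{-1/5}$. Periodic tilings satisfy this with $\beta=1$.

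Let $g(x)=-\sqrt2\sin2q(\theta_0-\gamma(x))$. Its values $g_l$ on the grains are independent, bounded and centered, with unit variance. We have $b\zeta_0=\sigma g/\sqrt{\bar V}$, and I define

$$\sigma=\frac{3\sin2\theta_0}{8\sqrt2\,q}\,\kappa\sqrt{\bar V},\qquad \ell=\sigma^{-2/(8-d)},\qquad \lambda=\frac L\ell,\qquad D=\Omega/\ell. \tag{13}$$

The functional $J$ scales like an inverse fourth power of length. Hence $\Lambda_\Omega(b\zeta_0)=\ell^{-4}\Lambda_D(\xi)$ with $\xi(y)=\ell^{d/2}g(\ell y)/\sqrt{\bar V}$. Theorem 1 then gives, for the reduced loss of switching field,

$$Y:=\tfrac38\sin^2(2\theta_0)\,\ell^4\Big(1-\frac{h_{\rm sw}}{h_0}\Big)=\Lambda_D(\xi)+O(\kappa^{1/6}). \tag{14}$$

We need one estimate on random fields $X$ that satisfy $\mathbb E\,e^{\langle X,\varphi\rangle}\le e^{C\|\varphi\|_2^2}$. Unit white noise $W$ has this property, and so does $\xi$ by Hoeffding's lemma.

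Let $G_x$ be the kernel of $G$ on a box with sides at least $c$. Its cosine modes obey $|D|^{-1}\sum_k(1+|k|)(1+|k|^2)^{-2}\le C$. Using $\min(1,\eta^2|k|^2)\le\eta|k|$, we obtain $\|G_x\|_2\le C$ and

$$\|G_x-G_{x'}\|_2^2\le C|x-x'|,\qquad \|G_x(\cdot+e)-G_x\|_2^2\le C|e|,\qquad \|(1-P_t)G_x\|_2^2\le C\sqrt t .$$

Let $\Pi$ average over the sets of a partition with diameters at most $Cr$ and volumes at least $cr^d$. Averaging the middle bound over $|e|\le Cr$ gives $\|(1-\Pi)G_x\|_2^2\le Cr$.

Now let $r,t\le1$, and let $(T,\epsilon)$ be one of $(1,1)$, $(1-P_t,t^{1/8})$ and $(1-\Pi,r^{1/4})$. The process $GTX(x)=\langle X,TG_x\rangle$ is subgaussian of size $C\epsilon$, with increments of size $C\epsilon|x-x'|^{1/4}$. Chaining on unit cubes and a union bound give, for $U\subset D$ and $y\geq0$,

$$\mathbb P\Big(\sup_U|GTX|>C\epsilon\big(\sqrt{\ln(2+{\rm diam}\,U)}+y\big)\Big)\le Ce^{-y^2}. \tag{15}$$

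### A. Small cells

Let $f=b\zeta_0$ have spatial mean $\bar f$, and let $z$ be the mean-zero solution of $-\Delta z=f-\bar f$. Then $\langle f,\rho\rangle\le\bar f+2\|z\|_\infty\sqrt{J(\rho)}$, so

$$\bar f\le\Lambda_\Omega(f)\le\bar f+\|z\|_\infty^2 .$$

On a box of unit size, $(-\Delta)^{-1}$ maps mean-zero functions boundedly from $\|\cdot\|_*$ to $\|\cdot\|_\infty$. Rescaling $\Omega$ to unit size and using Eq. (15), we find that $\|z\|_\infty^2=O(\sigma^2L^{4-d})$ in probability.

The standard deviation of $\bar f$ is of order $\sigma L^{-d/2}$. Relative to it, $\|z\|_\infty^2$ is $O(\lambda^{4-d/2})$, and the error in Eq. (11) is $O(\kappa^{1/6})$ for $\lambda\le1$. Lindeberg's theorem applied to $\sum_lv_lg_l$ now yields the following.

**Theorem 2.** *If $L\to\infty$ and $\lambda\to0$, then*

$$q\sin(2\theta_0)\sqrt{2\nu}\,\Big(1-\frac{h_{\rm sw}}{h_0}\Big) \tag{16}$$

*converges in distribution to a standard normal variable.*

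This proves the scaling of Ref. [1] without assuming uniform magnetization. The prefactor differs from the one given there, which describes the displacement of the astroid at fixed parameter $\theta$ rather than along a fixed field direction.

### B. Cells of size $\ell$ and larger

We next replace $\xi$ by white noise. I use the following consequence of Sakhanenko's theorem [12]. A sum $S$ of independent centered variables bounded by $M$, with total variance $\Sigma^2$, can be coupled to a standard normal $Z$ so that

$$\mathbb P(|S-\Sigma Z|>y)\le(1+\Sigma/M)\,e^{-cy/M},$$

where $c$ is an absolute constant.

Cut $\Omega$ into boxes $Q$ with sides between $R$ and $2R$, where $R=\ell^{1-\beta/8}$. Let $B$ be the union of the grains with $x_l\in Q$. The sums $S_B=\sum_{l\in B}V_lg_l$ are independent. By Eq. (12) their variances are $\Sigma_B^2=\bar V|B|(1+O(R^{-\beta}))$.

Couple these sums to independent normals $Z_B$. Choose a white noise $W$ on $D$ whose integral over $B/\ell$ is $(|B|/\ell^d)^{1/2}Z_B$. Let $\Pi$ average over the sets $B/\ell$, so that $r=\ell^{-\beta/8}$. On $B/\ell$,

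$$|\Pi(\xi-W)|\le C\ell^{d/2}\big(R^{-d}|S_B-\Sigma_BZ_B|+R^{-d/2-\beta}|Z_B|\big)\le C\ell^{-3/8}|S_B-\Sigma_BZ_B|+C\ell^{-3\beta/4}|Z_B|.$$

Suppose $\ln\lambda\le\kappa^{-\eta}$. With probability $1-O(\kappa)$, all the variables $|S_B-\Sigma_BZ_B|$ and $|Z_B|$ are at most $\kappa^{-2\eta}$. Apply Eq. (15) to the outer terms of

$$\xi-W=(1-\Pi)\xi+\Pi(\xi-W)-(1-\Pi)W,$$

and also to $\xi$ and $W$ themselves. With probability $1-O(\kappa)$ we get $\|\xi-W\|_*\le C\kappa^{c_1-2\eta}$ and $\|\xi\|_*+\|W\|_*\le C\kappa^{-\eta}$. Here $c_1>0$ depends only on $\beta$. For small $\eta$, Eqs. (10) and (14) give the following.

**Theorem 3.** *There is $\eta>0$ with the following property. For every $\lambda_0>0$, all sufficiently small $\kappa$ and all $\lambda_0\le\lambda\le\exp(\kappa^{-\eta})$, the grain orientations can be coupled to a white noise $W$ on $D$ so that*

$$\mathbb P\big(|Y-\Lambda_D(W)|>\kappa^\eta\big)\le C\kappa. \tag{17}$$

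The law of $\Lambda_D(W)$ depends only on the rescaled cell $D$. The grain symmetry, the grain shapes and the field angle enter only through Eqs. (13) and (14).

Splitting off the spatial mean $\bar W$ gives

$$\Lambda_D(W)=\bar W+\Lambda_D(W-\bar W). \tag{18}$$

The first term is the centered Gaussian of the single-domain theory. The second is independent of it and almost surely positive. Indeed, perturbing the uniform density by a small cosine gains at first order and costs only at second order. For $\lambda\sim1$ the two terms are comparable, so Theorem 2 cannot be extended to such cells.

## IV. Large cells

For $\lambda\gg1$ the supremum in Eq. (7) comes from one rare region, as in the optimal fluctuation theory of band tails [13].

### A. Localization

Cover $D$ by a grid with spacings between $r$ and $2r$ that includes the walls. For each node $j$, let $Q_j$ be the open box that extends one spacing from $j$ in each direction, intersected with $D$. Let $X_j(f)$ be the supremum (7) restricted to densities supported in $Q_j$.

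Take a partition of unity $\chi_j$ supported in the $Q_j$ and built from even one-dimensional bumps, with $|\nabla\chi_j|^2\le Cr^{-2}\chi_j$ and $(\Delta\chi_j)^2\le Cr^{-4}\chi_j$. Since $\sum_j\nabla\chi_j=0$ and $\sum_j\Delta\chi_j=0$, there is an analogue of the IMS localization formula:

$$\sum_jJ(\chi_j\rho)=J(\rho)+\sum_j\int\frac{(2\nabla\chi_j\cdot\nabla\rho+\rho\Delta\chi_j)^2}{4\chi_j\rho}.$$

Apply it to $\rho=P_t\rho_0$. For this density, $J(\rho)\le J(\rho_0)$, and $\int|\nabla\rho|^2/\rho\le d/2t$ by Cauchy–Schwarz. Because $J$ is homogeneous of degree one and the masses of the $\chi_j\rho$ sum to one,

$$\Lambda_D(P_tf)\le\max_jX_j(f)+C\big(t^{-1}r^{-2}+r^{-4}\big),\qquad \max_jX_j(f)\le\Lambda_D(f). \tag{19}$$

### B. The optimal fluctuation

Taking the infimum over compactly supported densities on $\mathbb R^d$, define

$$\mu_d=\inf_\rho\frac{(1+J(\rho))^2}{2\|\rho\|_2^2},\qquad S(s)=\inf_\rho\frac{(s+J(\rho))^2}{2\|\rho\|_2^2}=\mu_d\,s^{2-d/4}. \tag{20}$$

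The last equality follows from the dilation $\rho(x)\mapsto s^{d/4}\rho(s^{1/4}x)$. Equation (9) with $f=\rho$ gives $\|\rho\|_2\le C(1+2\sqrt{J})$, so $\mu_d>0$. Truncated Gaussian densities give $\mu_1\le3.17$ and $\mu_2\le19.4$.

To treat fluctuations at a wall we need the following symmetry property. Its proof is a rearrangement argument of Talenti's type [14].

**Lemma 3.** *The infimum $\mu_d$ equals the infimum $\mu_{\rm rad}$ over radial densities.*

*Proof.* Fix a density $\rho$ and a number $s>1$. Put $f=\sqrt{2\mu_{\rm rad}}\,\rho/\|\rho\|_2$, and let $f^*$ be its symmetric decreasing rearrangement. For any density $\varphi$ with rotational average $\bar\varphi$, convexity of $J$ gives

$$\langle f^*,\varphi\rangle-J(\varphi)\le\|f\|_2\|\bar\varphi\|_2-J(\bar\varphi)\le1 .$$

Place $f^*$ at the center of a box $D$. Choose $t$ small, then $r$ large, then $D$ large. Equation (19) and the uniform convergence $P_tf^*\to f^*$ show that $\Lambda_D(f^*)<s$.

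Let $v$ be the solution of Eq. (8) for $f^*$, reflected to $\mathbb R^d$. The function $w=v+\sqrt s$ is bounded and satisfies $w\ge K*(w^2+f^*)$. Here $K$ is the kernel of $(2\sqrt s-\Delta)^{-1}$, which is positive and symmetric decreasing. Starting from zero, define

$$w_{n+1}=K*(w_n^2+f),\qquad w^\#_{n+1}=K*\big((w_n^\#)^2+f^*\big).$$

Both sequences increase. Each $w_n^\#$ is symmetric decreasing and at most $w$.

Write $g\prec g^\#$ if the integral of $g$ over any set is at most the integral of $g^\#$ over the centered ball of equal volume. This relation is preserved by sums, by squaring (Hardy–Littlewood–Pólya), and by convolution with $K$ (Riesz's rearrangement inequality) [14]. Hence $w_n\prec w_n^\#$, and so $\|w_n\|_\infty\le\|w\|_\infty$.

The function $\lim w_n-\sqrt s$ therefore solves Eq. (8) for $f$ on $\mathbb R^d$. Testing it with $\rho$ gives $\sqrt{2\mu_{\rm rad}}\,\|\rho\|_2\le s+J(\rho)$. Letting $s\downarrow1$ proves the claim. ∎

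### C. The distribution of the switching field

Let $\lambda\to\infty$ and put $\Gamma=\ln\lambda$. Define

$$s_\lambda=\Big(\frac{d\,\Gamma}{\mu_d}\Big)^{4/(8-d)},\qquad \tau_\lambda=\frac1{S'(s_\lambda)}=\frac{4s_\lambda}{d(8-d)\Gamma}\propto\Gamma^{-(4-d)/(8-d)}. \tag{21}$$

Thus $S(s_\lambda)=d\,\Gamma$. Choose $t=\Gamma^{-16}$ and $r=\Gamma^9$, and write $X_j=X_j(W)$. Equations (10), (15) and (19) give, in probability,

$$\Lambda_D(W)=\max_jX_j+O(\Gamma^{-1})=\max_jX_j+o(\tau_\lambda). \tag{22}$$

**Blocks.** Sort the nodes into classes according to the number $k$ of walls on which they lie. For $d=2$, horizontal and vertical edges count as separate classes. Within a class the $X_j$ are identically distributed.

In each class with $k<d$, form cubic blocks of $m^{d-k}$ nodes, where $m=\lceil\Gamma\rceil$. Separate the blocks from each other and from the other classes by one layer of discarded nodes, and discard incomplete blocks. Different blocks then involve disjoint regions and are independent. A class has $n=\lambda^{d-k+o(1)}$ blocks and $O(nm^{d-k-1})$ discarded nodes.

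**Tails.** Let $X$ be a single $X_j$ or the maximum over one block, and put $p(s)=\mathbb P(X>s)$. I claim that, uniformly for $s_\lambda/2\le s\le2s_\lambda$,

$$-\ln p(s)=2^{-k}S(s)\,(1+o(1)). \tag{23}$$

The event $X>s$ means that the Gaussian process $\langle W,\rho\rangle/(s+J(\rho))$ exceeds one for some admitted $\rho$. Reflecting $\rho$ in the $k$ walls and normalizing gives a density on $\mathbb R^d$. It has the same $J$, and its squared norm is $2^{-k}\|\rho\|_2^2$. By Eq. (20), the variance of the process is therefore at most $v=2^{k-1}/S(s)$.

By Eqs. (9) and (15), the expected supremum is $e\le C\sqrt{(\ln\Gamma)/s}$, which tends to zero. The Borell–Tsirelson–Ibragimov–Sudakov inequality [15] states that $\mathbb P(\sup>e+y)\le e^{-y^2/2v}$. With $y=1-e$ this is the required upper bound on $p$.

For the lower bound, take a nearly optimal radial density from Lemma 3, dilate it, and center it at a node. Restrict it to $D$ and multiply it by $2^k$. The Gaussian tail for this one density gives the matching exponent, which proves Eq. (23).

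**Local slope.** Equation (23) alone does not resolve the scale $\tau_\lambda$. The missing information comes from convexity. Since $X$ is a convex functional of $W$, Ehrhard's inequality [15,16] shows that

$$\phi(s)=\Phi^{-1}\big(\mathbb P(X\le s)\big)$$

is concave, where $\Phi$ is the normal distribution function. By Eq. (23),

$$\frac{\phi(xs_\lambda)}{\sqrt{2^{1-k}S(s_\lambda)}}\to x^{1-d/8}\qquad(1/2\le x\le2).$$

When concave functions converge to a smooth limit, their one-sided derivatives converge locally uniformly. Moreover, $-(\ln p)'=\phi\phi'(1+o(1))$ almost everywhere, because $\phi\to\infty$. For $s/s_\lambda\to1$ this derivative is $2^{-k}\tau_\lambda^{-1}(1+o(1))$. Integrating, we obtain for fixed $y$

$$p(s+\tau_\lambda y)=p(s)\,e^{-2^{-k}y}\,(1+o(1)). \tag{24}$$

**Assembly.** The pairs $(d,k)$ with $k<d$ are $(1,0)$, $(2,0)$ and $(2,1)$. All three satisfy $d-k=2^{-k}d$. For the blocks of each class, Eq. (23) therefore gives

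$$n\,p(xs_\lambda)=\lambda^{(d-k)(1-x^{2-d/4})+o(1)}.$$

The function $p$ is continuous on this range, since $\phi$ is concave and finite. Hence there is $Y_D=s_\lambda(1+o(1))$ at which the sum of $np$ over the classes equals one. Let $w_D\in[0,1]$ be the contribution of the interior class to this sum.

At the level $s=Y_D+\tau_\lambda y$, the ends or corners are negligible by Eq. (23). To handle the discarded nodes, let $p_1$ be the exceedance probability of a single node. A block contains at least $(m/2)^{d-k}$ independent nodes, and $m^dp_1\to0$, so $p\ge cm^{d-k}p_1$. The probability that some discarded node exceeds $s$ is thus at most $C\sum np/m$, which tends to zero. Consequently

$$\mathbb P\big(\max_jX_j\le s\big)=\prod_{\rm classes}(1-p)^n+o(1)=\exp\Big(-\sum np(s)\Big)+o(1).$$

Now insert Eq. (24) and use Eq. (22). The coupling error in Theorem 3 is also $o(\tau_\lambda)$, because $\tau_\lambda\ge c\kappa^{3\eta/7}$. This completes the proof of the following.

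**Theorem 4.** *Let $\kappa\to0$ and $\lambda\to\infty$ with $\lambda\le\exp(\kappa^{-\eta})$. There are numbers $Y_D=s_\lambda(1+o(1))$ and $w_D\in[0,1]$, depending only on $D$, such that for every real $y$*

$$\mathbb P\big(Y\le Y_D+\tau_\lambda y\big)-\exp\big[-w_De^{-y}-(1-w_D)e^{-y/2}\big]\to0. \tag{25}$$

*For strips $w_D=1$, so the limit is the Gumbel law. For both $d=1$ and $d=2$, the ratio of the two sides of*

$$1-\frac{h_{\rm sw}}{h_0}\simeq\frac{8\,\sigma^{8/(8-d)}}{3\sin^22\theta_0}\Big(\frac{d\ln\lambda}{\mu_d}\Big)^{4/(8-d)} \tag{26}$$

*tends to one in probability.*

In a rectangle, the two terms in Eq. (25) describe nucleation in the interior and at an edge. An edge offers fewer sites, but a fluctuation there costs half as much, and the two effects balance at leading order. I have not determined $w_D$ for $d=2$. Whatever its value, the distance between any two fixed quantiles of $Y$ is of order $\tau_\lambda$. Together with Eq. (26), this gives Eq. (2).

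## V. Conclusions

With finite exchange, the switching field of a weakly disordered cell is given by the variational formula (11). The single-domain law is its small-cell limit. Beyond the length $\ell$, the parameter $\nu$ no longer controls the statistics. The typical switching field then falls according to Eq. (26), and the width exceeds the $1/\sqrt\nu$ prediction by a factor of order

$$\lambda^{d/2}(\ln\lambda)^{-(4-d)/(8-d)}.$$

The length $\ell$ can be comparable to device dimensions. Take the Permalloy values of Ref. [1], namely $K_1=4.44\times10^4$ erg/cm³, $K_{\rm cr}=10^3$ erg/cm³ and 20 nm grains. Assume also $A=10^{-6}$ erg/cm, $q=1$ and $\psi=45^\circ$. Equation (13) then gives a crossover length of about 0.35 µm, to be compared with the $0.8\times0.4$ µm² cell considered there.

The theorems are asymptotic in weak disorder and hold at zero temperature. They exclude fields exactly along the easy or hard axis, where $b$ vanishes. As in the analytical model of Ref. [1], the stray field enters only through $K_1$. Its nonlocal part stiffens long-wavelength ripple [3] and may change the exponents for large films. Including it would require a substitute for the comparison principle used here.

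## References

1. D. Braun, *Effect of crystalline disorder on magnetic switching in small magnetic cells*, arXiv:cond-mat/0307593.
2. E. C. Stoner and E. P. Wohlfarth, Phil. Trans. R. Soc. A **240**, 599 (1948).
3. H. Hoffmann, IEEE Trans. Magn. **4**, 32 (1968); K. J. Harte, J. Appl. Phys. **39**, 1503 (1968).
4. R. Ignat and F. Otto, J. Math. Pures Appl. **130**, 157 (2019); R. Ignat, F. Otto, T. Ried and P. Tsatsoulis, Comm. Pure Appl. Math. **76**, 2959 (2023).
5. R. Alben, J. J. Becker and M. C. Chi, J. Appl. Phys. **49**, 1653 (1978); G. Herzer, IEEE Trans. Magn. **26**, 1397 (1990).
6. A. Bachleitner-Hofmann, B. Bergmair, T. Schrefl, A. Satz and D. Suess, arXiv:1610.03630.
7. Y. Miyazaki, *Differentiable Coercivity*, arXiv:2612.02899.
8. S. Franz, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, Eur. Phys. J. E **34**, 102 (2011); T. Rizzo, Europhys. Lett. **106**, 56003 (2014).
9. M. Müller and A. Silva, Phys. Rev. Lett. **96**, 117202 (2006); S. K. Nandi, G. Biroli and G. Tarjus, Phys. Rev. Lett. **116**, 145701 (2016).
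10. D. H. Sattinger, Indiana Univ. Math. J. **21**, 979 (1972).
11. P. Baras and M. Pierre, Ann. Inst. H. Poincaré Anal. Non Linéaire **2**, 185 (1985).
12. A. I. Sakhanenko, Trudy Inst. Mat. (Novosibirsk) **3**, 4 (1984).
13. B. I. Halperin and M. Lax, Phys. Rev. **148**, 722 (1966); J. Zittartz and J. S. Langer, Phys. Rev. **148**, 741 (1966).
14. G. Talenti, Ann. Scuola Norm. Sup. Pisa **3**, 697 (1976); G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge, 1952); E. H. Lieb and M. Loss, *Analysis* (AMS, 2001), Ch. 3.
15. M. A. Lifshits, *Gaussian Random Functions* (Kluwer, 1995).
16. A. Ehrhard, Math. Scand. **53**, 281 (1983).
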